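\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\val}{\operatorname{val}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}

\begin{document}

\title{Vertex weightings and towers of coverings of Brauer graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E18, 16G20; Secondary 05C25, 16W50}
\keywords{Brauer graphs, Brauer weightings, coverings of graphs}

\begin{abstract}
We give a short proof of the theorem of Green, Schroll and Snashall that
multiplicities, loops and multiple edges can be removed from a Brauer graph by
a tower of finite abelian coverings. The proof uses a single weighting, applied
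twice, and so lowers the height of the tower from three to two. We also show
that both groups may be taken to be cyclic, and that one covering suffices
precisely when there is no loop at a vertex of multiplicity greater than one.
\end{abstract}

\maketitle

\section*{Introduction}

In this paper we simplify the proof of the tower theorem of Green, Schroll and
Snashall \cite[Theorem 6.7]{GSS}. It states that over every quantized Brauer
graph there is a tower of three coverings, each with a finite abelian group,
whose last term has multiplicity one at every vertex and has neither loops nor
multiple edges. We obtain it from one construction: attach to each vertex $\mu$
a cyclic group of order $m(\mu)\val(\mu)$, and weight every step around $\mu$
by its generator. The resulting covering removes multiplicities and loops, and
its multiple edges can lie only over loops. Applying it twice therefore
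removes all three (Theorem~\ref{thm:tower}). Two coverings are necessary in
general, and we determine exactly when one is enough (Theorem~\ref{thm:one}).

Coverings of a quiver with relations correspond to group gradings of its
algebra \cite{Green}, and for this reason the tower theorem reduces homological
problems on Brauer graph algebras to the case of simple graphs of multiplicity
one. It is used in this way in \cite{GSST} to study Ext algebras. Coverings
that remove multiplicities also appear in the derived equivalence
classification of Opper and Zvonareva \cite{OZ} and in Soto's work on tilting
mutation \cite{Soto}.

The proof in \cite{GSS} uses three different weightings, one for each property
\cite[Propositions 6.4--6.6]{GSS}. They depend on a chosen edge at each vertex,
on the first and second occurrences of each loop, and on a distinguished
endpoint for each family of parallel edges. The closest work to ours is that
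of Asashiba \cite{Asashiba}, who simplified the construction of covering graphs
by means of permutations of half-edges, allowed arbitrary groups, and found a
simpler way to remove loops. There too the three properties are the subject of
three separate results \cite[Propositions 2.12--2.14]{Asashiba}. We adopt his
description of coverings. The idea of separating parallel edges with independent
cyclic factors goes back to \cite[Section 6.6]{GSS}, and we claim no priority
for our weighting as a device for that one task (compare also
\cite[Proposition 2.14]{Asashiba}). Our observation is that, with a factor of
order $m(\mu)\val(\mu)$ at every vertex, no separate construction is needed for
the other two tasks, and all three properties follow from a few lines of
calculation.

The paper is arranged as follows. Section~\ref{section:notation} contains the
definitions, and Section~\ref{section:vertex} the proof of the tower theorem.
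Section~\ref{section:further}, which is not needed for that proof, treats towers
with cyclic groups and towers of height one. The Appendix,
Section~\ref{section:app}, gives the standard argument by which all coverings
may be taken to be connected. Only definitions are taken from \cite{GSS} and
\cite{Asashiba}. The classification of covering algebras in
\cite[Theorem 6.1]{GSS} is a separate result and is not considered here.

\section{Notation}\label{section:notation}

A \emph{Brauer graph} $\Delta$ is given by a finite non-empty set $H$ of
\emph{half-edges}, an involution $\iota$ of $H$ without fixed points, a
permutation $\sigma$ of $H$, and a \emph{multiplicity function} $m$ from the set
$\Delta_0$ of $\sigma$-orbits to the positive integers. The \emph{vertices} are
the $\sigma$-orbits, the \emph{edges} are the pairs $\{h,\iota h\}$, and
$\sigma h$ is the successor of $h$ in the cyclic ordering at its vertex. We
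write $s(h)$ for the vertex containing $h$ and $\val(\mu)$ for the number of
half-edges at $\mu$, and we put
\[
n(\mu)=m(\mu)\val(\mu).
\]
The endpoints of the edge $\{h,\iota h\}$ are $s(h)$ and $s(\iota h)$, and the
edge is a \emph{loop} if they coincide. The graph has \emph{multiple edges} if
two distinct edges have the same endpoints. A \emph{quantized} Brauer graph
carries in addition a non-zero element $q(h)$ of a fixed field, for each $h$
with $n(s(h))>1$ and $n(s(\iota h))>1$. We allow Brauer graphs to be
disconnected, and say so when connectedness is assumed or obtained.

Let $G$ be a finite abelian group, written additively. For a function
$W\colon H\to G$ and a vertex $\mu$, set $\omega_\mu=\sum_{h\in\mu}W(h)$, and
let $\ord(\mu)$ be the order of $\omega_\mu$.

\begin{dfn}\label{dfn:cover}
The function $W$ is a \emph{Brauer weighting} if $\ord(\mu)$ divides $m(\mu)$
for every vertex $\mu$. The \emph{Brauer covering graph} $\Delta_W$ then has
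half-edges $H\times G$, with
\[
\iota_W(h,g)=(\iota h,g),\qquad \sigma_W(h,g)=(\sigma h,\,g+W(h)).
\]
The vertex containing $(h,g)$ \emph{lies over} $\mu=s(h)$, and its multiplicity
is $m(\mu)/\ord(\mu)$. If $\Delta$ is quantized, then $\Delta_W$ is quantized by
$q_W(h,g)=q(h)$. A \emph{tower of height $t$} over $\Delta$ is a sequence
$\Delta,\Delta^{(1)},\dots,\Delta^{(t)}$ in which each term after the first is a
Brauer covering graph of the preceding one.
\end{dfn}

For $h\in\mu$ we have $\sigma_W^{\val(\mu)}(h,g)=(h,g+\omega_\mu)$, and so
\begin{equation}\label{eq:fibre}
(h,g)\text{ and }(h,g')\text{ are at the same vertex}
\iff g'-g\in\langle\omega_\mu\rangle .
\end{equation}
In particular a vertex over $\mu$ has valency $\ord(\mu)\val(\mu)$. It therefore
has the same value of $n$ as $\mu$, and $q_W$ is defined on the correct set of
half-edges. The quantization places no condition on $W$ and plays no further
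role.

Definition~\ref{dfn:cover} is that of \cite[Sections 3 and 4]{GSS}, written in
the language of \cite{Asashiba}. Indeed, the successor pairs weighted in
\cite{GSS} are the pairs $(h,\sigma h)$, the two occurrences of a loop being its
two halves. The vertices over $\mu$ are defined there as the classes of pairs
$(h,c)$, with $h\in\mu$ and $c\in G/\langle\omega_\mu\rangle$, under the
equivalence relation generated by $(h,c)\sim(\sigma h,c+W(h))$. By
\eqref{eq:fibre}, the map $(h,g)\mapsto(h,g+\langle\omega_\mu\rangle)$
identifies the $\sigma_W$-orbits with these classes. The edges, successors,
multiplicities and quantizing functions are then given by the same formulas.

\section{The vertex weighting on a Brauer graph}\label{section:vertex}

We now define the weighting from which the whole tower is built.

\begin{dfn}
Let $\Delta$ be a Brauer graph, let
\[
G=\bigoplus_{\mu\in\Delta_0}\ZZ/n(\mu)\ZZ,
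\]
and let $e_\mu$ be the element $1$ of the summand indexed by $\mu$. The
\emph{vertex weighting} of $\Delta$ is the function $W\colon H\to G$ given by
$W(h)=e_{s(h)}$.
\end{dfn}

\begin{proposition}\label{prop:vertex}
The vertex weighting $W$ of a Brauer graph $\Delta$ is a Brauer weighting, and
\begin{enumerate}
\item every vertex of $\Delta_W$ has multiplicity one;
\item $\Delta_W$ has no loops;
\item if $\Delta$ has no loops, then $\Delta_W$ has no multiple edges.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $e_\mu$ has order $m(\mu)\val(\mu)$, the element
$\omega_\mu=\val(\mu)e_\mu$ has order $m(\mu)$. Hence $W$ is a Brauer weighting
and (1) holds.

Call $g$ the \emph{label} of the half-edge $(h,g)$. For $h\in\mu$ we have
\[
\sigma_W^k(h,g)=(\sigma^kh,\,g+ke_\mu),
\]
and if $ke_\mu=0$ then $\val(\mu)$ divides $k$, so that $\sigma^kh=h$ as well.
Thus \emph{the labels of two distinct half-edges at a vertex over $\mu$ differ
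by a non-zero element of $\langle e_\mu\rangle$.}

The two halves of an edge have the same label, which gives (2). If two distinct
edges have the same endpoints, lying over $\mu$ and $\nu$, then their labels
differ by a non-zero element of $\langle e_\mu\rangle\cap\langle e_\nu\rangle$.
Hence $\mu=\nu$, and these edges lie over loops of $\Delta$. This gives (3).
\end{proof}

The tower theorem follows at once.

\begin{theorem}\label{thm:tower}
Over every quantized Brauer graph $\Delta$ there is a tower
$\Delta,\Delta^{(1)},\Delta^{(2)}$ of quantized Brauer covering graphs, with
finite abelian groups, such that $\Delta^{(2)}$ has
\begin{enumerate}
\item multiplicity one at every vertex,
\item no loops, and
\item no multiple edges.
\end{enumerate}
If $\Delta$ is connected, then $\Delta^{(1)}$ and $\Delta^{(2)}$ may be taken to
be connected.
\end{theorem}

\begin{proof}
Use the vertex weighting at both steps. By Proposition~\ref{prop:vertex}(2),
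$\Delta^{(1)}$ has no loops. So Proposition~\ref{prop:vertex}, applied to
$\Delta^{(1)}$, gives all three properties of $\Delta^{(2)}$.

For the last statement, pass to a connected component after each step. The
component inherits the stated properties, and it is itself a Brauer covering
graph by Lemma~\ref{lemma:component}.
\end{proof}

To obtain a tower of height exactly three, as in the wording of
\cite[Theorem 6.7]{GSS}, append the covering $\Delta^{(3)}=\Delta^{(2)}$ given by
the trivial group.

\begin{ex}
(1) Let $\Delta$ be a single edge joining distinct vertices of multiplicities
$a$ and $b$. The edges of $\Delta_W$ are the points of the grid
$\ZZ/a\ZZ\oplus\ZZ/b\ZZ$, and its vertices are the rows and the columns. So
$\Delta_W$ is the complete bipartite graph $K_{a,b}$.

(2) Let $\Delta$ be a single loop at a vertex of multiplicity $a$. The first
covering has two vertices, joined by $2a$ edges indexed by $j\in\ZZ/2a\ZZ$, and
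$j+1$ is the successor of $j$ at both vertices. The second covering has edges
$(j,x,y)\in(\ZZ/2a\ZZ)^3$, and the successors of $(j,x,y)$ at its two endpoints
are $(j+1,x+1,y)$ and $(j+1,x,y+1)$. There is one component for each value of
$j-x-y$, and each is a copy of $K_{2a,2a}$.
\end{ex}

\section{Cyclic coverings and towers of height one}\label{section:further}

In this section we refine Theorem~\ref{thm:tower} in two directions. Both use a
second weighting, which amounts to a voltage assignment in the sense of
\cite[Chapter 2]{GT} with distinct non-zero voltages on the directed edges. By
Lemma~\ref{lemma:component}, the coverings in Theorems~\ref{thm:cyclic}
and~\ref{thm:one} may again be taken to be connected when $\Delta$ is.

Let $\Delta$ be a Brauer graph with $r$ edges. Number the edges $1,\dots,r$, and
let $f\colon H\to\ZZ/(2r+1)\ZZ$ take the values $j$ and $-j$ on the two halves
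of the $j$-th edge. Then $f$ is injective and $f(\iota h)=-f(h)$. Set
\[
U(h)=f(\sigma h)-f(h).
\]
The values of $U$ sum to zero around each vertex, so $U$ is a Brauer weighting,
and a vertex of $\Delta_U$ over $\mu$ has multiplicity $m(\mu)$.

\begin{lemma}\label{lemma:U}
The graph $\Delta_U$ has no loops and no multiple edges.
\end{lemma}

\begin{proof}
The element $c-f(h)$ is unchanged when $\sigma_U$ is applied to $(h,c)$. So if
$(h,c)$ and $(h',c')$ are at the same vertex, then $c'-c=f(h')-f(h)$. As $f$ is
injective, this excludes $(h',c')=(\iota h,c)$, and there are no loops. If
$(\iota h,c)$ and $(\iota h',c')$ also share a vertex, then
$c'-c=f(\iota h')-f(\iota h)=-(c'-c)$. The group has odd order, so $c'=c$, and
hence $h'=h$.
\end{proof}

\subsection{}
We first show that cyclic groups are enough.

\begin{theorem}\label{thm:cyclic}
In Theorem~\ref{thm:tower}, both groups may be chosen to be cyclic.
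\end{theorem}

\begin{proof}
Give each half-edge at $\mu$ the weight $1/n(\mu)\in\QQ/\ZZ$. These weights
generate a finite cyclic group, and $\omega_\mu=1/m(\mu)$ has order $m(\mu)$. We
obtain a Brauer covering graph $\Delta^{(1)}$ with multiplicity one at every
vertex. Now apply Lemma~\ref{lemma:U} to $\Delta^{(1)}$.
\end{proof}

\subsection{}
Our last result shows that the height in Theorem~\ref{thm:tower} cannot be
lowered in general, and identifies the only obstruction.

\begin{theorem}\label{thm:one}
The following are equivalent for a Brauer graph $\Delta$.
\begin{enumerate}
\item Some Brauer covering graph of $\Delta$, with finite abelian group, has
multiplicity one at every vertex, no loops and no multiple edges.
\item Every vertex of $\Delta$ that carries a loop has multiplicity one.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\Delta_V$ is as in (1), and let $\{h,\iota h\}$ be a loop at
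$\mu$. By \eqref{eq:fibre}, the edges $\{(h,0),(\iota h,0)\}$ and
$\{(h,\omega_\mu),(\iota h,\omega_\mu)\}$ have the same endpoints, so they are
equal. Thus $\omega_\mu=0$, and $m(\mu)=\ord(\mu)=1$.

Conversely, assume (2). Let $W$ be the vertex weighting, write
$\omega_\mu=\val(\mu)e_\mu$, and put $V(h)=(W(h),U(h))$. The sum of $V$ around
$\mu$ is $(\omega_\mu,0)$, which has order $m(\mu)$. So $V$ is a Brauer
weighting and $\Delta_V$ has multiplicity one at every vertex. The projections
from $\Delta_V$ to $\Delta_W$ and to $\Delta_U$ commute with the successor
permutations and with the involutions. In particular, $\Delta_V$ has no loops,
since $\Delta_U$ has none.

Suppose that $(h,g,c)$ and $(h',g',c')$ share a vertex over $\mu$, and that
$(\iota h,g,c)$ and $(\iota h',g',c')$ share a vertex over $\nu$. By
Lemma~\ref{lemma:U}, $(h,c)=(h',c')$. Applying \eqref{eq:fibre} in $\Delta_W$
then gives $g'-g\in\langle\omega_\mu\rangle\cap\langle\omega_\nu\rangle$. If
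$\mu\ne\nu$, these subgroups lie in different summands. If $\mu=\nu$, then
$\{h,\iota h\}$ is a loop, so $m(\mu)=1$ and $\omega_\mu=0$. In either case
$g'=g$. Hence $\Delta_V$ has no multiple edges.
\end{proof}

\section{Appendix}\label{section:app}

Brauer graphs are connected by convention in \cite{GSS}, whereas a covering
graph of a connected graph need not be connected. The following lemma shows that
this causes no difficulty. It adapts the usual description of the components of
a derived graph (see \cite[Section 2.5]{GT}).

\begin{lemma}\label{lemma:component}
Let $W\colon H\to G$ be a Brauer weighting of a connected quantized Brauer graph
$\Delta$, and let $C$ be a connected component of $\Delta_W$. Then there are a
subgroup $G'$ of $G$ and a Brauer weighting $W'\colon H\to G'$ such that
$\Delta_{W'}\cong C$ as quantized Brauer graphs over $\Delta$.
\end{lemma}

\begin{proof}
We regard $C$ as an orbit of $\langle\sigma_W,\iota_W\rangle$ on $H\times G$.
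Translations of the second coordinate commute with $\sigma_W$ and $\iota_W$, so
$G$ permutes the components. Let $G'$ be the stabilizer of $C$.

The image of $C$ in $H$ is stable under $\sigma$ and $\iota$, and hence is all
of $H$. Choosing an edge of $C$ over each edge of $\Delta$ gives a function
$t\colon H\to G$ with $t(\iota h)=t(h)$ and $(h,t(h))\in C$. The half-edge
$(h,t(h)+g)$ lies in the component $C+g$, so it lies in $C$ exactly when
$g\in G'$. Thus $\varphi(h,g)=(h,t(h)+g)$ defines a bijection
$\varphi\colon H\times G'\to C$.

Put $W'(h)=t(h)+W(h)-t(\sigma h)$. Then
\[
\sigma_W\varphi(h,g)=(\sigma h,\;t(\sigma h)+g+W'(h)).
\]
Taking $g=0$ shows that $W'(h)\in G'$. The terms involving $t$ cancel around
each vertex, so $W'$ and $W$ have the same elements $\omega_\mu$. Hence $W'$ is a
Brauer weighting. The displayed formula says that
$\sigma_W\varphi=\varphi\sigma_{W'}$, and $t(\iota h)=t(h)$ gives
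$\iota_W\varphi=\varphi\iota_{W'}$. Finally, $\varphi$ fixes first coordinates
and the orders $\ord(\mu)$ agree, so $\varphi$ preserves the multiplicities and
the quantizing function.
\end{proof}

\end{document}
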